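\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\HMtil}{\widetilde{\mathit{HM}}}
\newcommand{\HMItil}{\widetilde{\mathit{HMI}}}
\newcommand{\HMto}{\check{\mathit{HM}}}
\newcommand{\BN}{\widetilde{\mathrm{BN}}}
\newcommand{\CBN}{\widetilde{\mathrm{CBN}}}
\newcommand{\Ctil}{\widetilde{C}_\Gamma}
\newcommand{\Xtil}{\widetilde{X}}
\newcommand{\Bl}{\mathrm{Bl}}

\begin{document}
\title[Bar-Natan homology and two involutions]{Bar-Natan homology and the two involutions of a branched double cover}
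\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monopole Floer complex of the branched double cover of a link has two commuting symmetries: charge conjugation and the covering involution. We construct a spectral sequence of modules over $\F[[Q,T]]/Q(Q+T)^2$ which converges to a Floer homology equivariant for both. Its $E^2$-page is the Bar-Natan homology of the mirror link, with deformation parameter $Q+T$, and from that page on it is a functorial invariant of the pointed link. Lin's spectral sequence to involutive monopole Floer homology is the case $T=Q^2=0$. In the case $Q=0$, Bar-Natan homology appears with no truncation.
\end{abstract}

\maketitle

Let $L\subset S^3$ be a link with mirror $\bar L$ and branched double cover $\Sigma(L)$. Following Ozsv\'ath and Szab\'o \cite{OS}, Bloom \cite{Blo} constructed a spectral sequence from the reduced Khovanov homology of $\bar L$ to the monopole Floer homology $\HMtil(\Sigma(L))$. Lin \cite{Lin1} discovered that charge conjugation $\jmath$ deforms it in the direction of Bar-Natan's theory. His spectral sequence starts at Bar-Natan homology modulo the square of the deformation parameter, and converges to the involutive group $\HMItil(\Sigma(L))$. Alishahi, Truong and Zhang \cite{ATZ} proved the Heegaard Floer analogue, with the same truncation. From conjugation alone one can hope for just one more order, since $Q^3=0$ in the cohomology of $B\mathrm{Pin}(2)$.

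A branched double cover has a second symmetry, the covering involution $\tau$. Equivariant Floer theories for it are studied in \cite{HLS,BH1,BH2}. The product $\kappa=\jmath\tau$ underlies real monopole Floer homology, which is the target of a spectral sequence from Khovanov homology due to Li \cite{Li}.

In this paper we extend Lin's theorem to the whole group $\Gamma=\{1,\jmath,\tau,\kappa\}$. Let $\F$ be the field with two elements, and put
\[
\Sr=\F[[Q,T]]/(Qu^2),\qquad u=Q+T.
\]
The variables $Q$ and $T$ are dual to $\jmath$ and $\tau$. Links have a basepoint $p$. The main theorem relates the following two groups, defined for every $\Sr$-module $M$.
\begin{itemize}
\item $\BN(L;M)$ is the homology of $\CBN(L)\otimes_{\F[u]}M$. Here $\CBN$ is the reduced Bar-Natan complex \cite{BN}, built from the Frobenius algebra $\mathcal V=\F[u,x]/(x^2+ux)$ with counit $\epsilon(1)=0$, $\epsilon(x)=1$. The marked circle carries $\mathcal V/(x)$.
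\item $\HMtil_\Gamma(\Sigma(L);M)$ is a $\Gamma$-equivariant version of $\HMtil$, defined in Section \ref{floer}. It is the homology of a complex $\HMtil(\Sigma(L))\otimes M$ whose differential is $Q(1+\jmath_*)+T(1+\tau_*)$ plus terms of higher order in $Q$ and $T$.
\end{itemize}

\begin{thm}\label{main}
For every pointed link $L$ and every $\Sr$-module $M$, there is a spectral sequence of $\Sr$-modules with $E^2=\BN(\bar L;M)$ which converges to $\HMtil_\Gamma(\Sigma(L);M)$.
\end{thm}

\begin{thm}\label{funct}
Let $F\subset S^3\times[0,1]$ be an oriented link cobordism which is a product near the basepoint. Then Bar-Natan's map for the mirror of $F$ extends uniquely to a morphism of these spectral sequences. Thus, from $E^2$ on, the spectral sequence is an invariant of the pointed link and is functorial for isotopy classes of such cobordisms.
\end{thm}

The relation $Qu^2=0$ is forced: it holds on the Borel homology of the Floer complex of every branched double cover (see (\ref{dU})). Quotients of $\Sr$ give the following special cases.
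\begin{itemize}
\item For $Q=T=0$ the two ends are those of Bloom's spectral sequence.
\item For $T=Q^2=0$ the target is $\HMItil(\Sigma(L))$, and Theorem \ref{main} is Lin's theorem.
\item For $T=0$ the ring is $\F[Q]/Q^3$ and the $E^2$-page is $\BN{}^3(\bar L)$. This is the analogue of \cite[Conjecture 1]{Lin1} for our model of the $\mathrm{Pin}(2)$-theory.
\item For $Q=0$ the $E^2$-page is the full Bar-Natan homology over $\F[[u]]$, and the target is the $\tau$-equivariant theory.
\item For $Q=T$ the $E^2$-page is reduced Khovanov homology tensored with $\F[[Q]]$.
\end{itemize}
We identify our target with an existing group only in the first two cases. In particular, we do not compare it with Lin's Morse--Bott model of the $\mathrm{Pin}(2)$-theory, nor with real monopole Floer homology.

\begin{example}
The reduced Bar-Natan complex of a trefoil is equivalent to the sum of $\F[u]$ and the cone of $u$. For $M=\Sr$ this gives $E^2=\Sr\oplus\Sr/u\oplus Qu\Sr$. The double cover is a lens space, with one generator of $\HMtil$ in each of its three spin$^c$ structures. Both $\jmath$ and $\tau$ fix one of these and exchange the other two, so the differential of the target is $u(1+\jmath_*)$. Its homology is the same module.
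\end{example}

The main obstacle is the one met by Lin in \cite{Lin1,Lin2}. Two consecutive cobordisms of the surgery triangle compose to a blow-up, and the cancellation between conjugate spin$^c$ structures on $\overline{\mathbb{C}P}{}^2$ fails equivariantly. We therefore do not use an equivariant exact triangle. Instead, we realize the cancellation by a path in the sphere of complex structures with which one can blow up. This gives a map from the complex of $\Sigma(L)$ to the cube of resolutions which is equivariant up to one error term for each crossing. The error is governed by the mod $2$ homology class of the surgery curve. The errors cancel because two components of a link cross an even number of times.

\medskip
\textit{Organization of the paper.} Section \ref{floer} constructs the equivariant Floer groups. Section \ref{cube} compares the complex of a branched double cover with its cube of resolutions. Section \ref{barnatan} identifies the $E^1$-page and proves Theorems \ref{main} and \ref{funct}.

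\section{Equivariant monopole Floer homology}\label{floer}

Three-manifolds are closed, connected and oriented, and carry an orientation-preserving involution $\tau$ with fixed points. We write $\check C(Y)$ for the \textit{to} complex of \cite{KM} over $\F$, summed over all spin$^c$ structures. The action of $U$ on its homology $\HMto(Y)$ is locally nilpotent. Complexes are ungraded unless we say otherwise.

\medskip
\textbf{Systems of cobordisms.} We first arrange that symmetries and cobordisms act strictly on chain complexes. The use of coherent families of auxiliary data for this purpose follows \cite{SS,HLS}, and the analysis is that of \cite{KM,Blo}.

A \textit{piece} is a family of oriented four-manifolds with fixed boundary $-N\cup_{\partial N}N'$, parametrized by a finite cell complex. It can be attached to any cobordism whose outgoing end contains the invariant region $N$, and it replaces $N$ by $N'$. We require $\tau$ to extend to an involution of the family, which may act cellularly on the parameters.

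A \textit{system} is a category whose objects $v$ label three-manifolds $Y_v$, and whose morphisms are words in a given collection of pieces. Pieces with disjoint regions commute. (In Lemma \ref{blowdown} we impose one more relation, given by an equivariant diffeomorphism.) The morphism spaces are cell complexes, and their cells will be products of intervals and bigons. Over a cell $c$ lies a family $W_c$ of cobordisms, obtained by attaching the pieces to a collar.

A \textit{weight} on $c$ is a function $\mathrm{Spin}^c(W_c)\to\F$. Finite sums of weighted cells, taken linearly in the weight, are the morphisms of a differential category $\A$. The differential is the cellular boundary. The weight of a composite is the product of the weights of the restrictions to its two factors. When no weight is mentioned, it is the constant $1$. The group $\Gamma$ acts on morphisms, $y\mapsto{}^\gamma y$, with $\tau$ acting by push-forward and $\jmath$ by conjugation of spin$^c$ structures.

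\begin{prop}\label{strict}
There are complexes $C(Y_v)$ with actions of $\Gamma$ and a strict action of $\A$, such that $\gamma\circ y\circ\gamma^{-1}={}^\gamma y$. This $\A$-module is quasi-isomorphic to the $A_\infty$-module $\check C$ defined by counting monopoles in families. Up to equivariant quasi-isomorphism it is independent of the choices, and it is unchanged if the system is enlarged.
\end{prop}

\begin{proof}
Replace each object $v$ by four copies $(v,\gamma)$, keeping the same morphisms, and call the resulting category $\A'$. Then $\Gamma$ acts freely on its objects. Choose a metric and regular perturbations on $Y_v$ for $(v,1)$, and transport them by $\gamma$ to $(v,\gamma)$.

For each string $\mathbf c=(c_r,\dots,c_1)$ of composable cells, we choose metrics and perturbations on the composite cobordisms, parametrized by
\[
c_r\times\dots\times c_1\times[0,\infty]^{r-1}.
\]
The last coordinates are the lengths of necks along the intermediate three-manifolds. These hypersurfaces are first pushed apart in their given order, which is a contractible choice. We impose three conditions.
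\begin{itemize}
\item Over a face of $c_i$, the data are those of the string in which that face replaces $c_i$.
\item Where a length is $0$, they are those of the string in which the two adjacent cells are composed.
\item Where a length is $\infty$, they are the product of the data of the two substrings. Nearby they are obtained from this product by inserting a long cylinder.
\end{itemize}
Proceed by induction on the dimension of the parameter space. The data on its boundary are already chosen, and they agree on the corners. They extend because the space of data is contractible, and a generic extension is regular \cite[\S24.4]{KM}. Since $\Gamma$ acts freely on strings, we can choose for one string in each orbit and transport to the others.

Weighted counts of zero-dimensional moduli spaces define maps $m^o_o(\mathbf c)$, $\bar m^s_u(\mathbf c)$, and so on, in the notation of \cite[\S25]{KM}. To the empty string we assign the components of the differential. On $\check C=C^o\oplus C^s$ put
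\[
\check m=\begin{pmatrix} m^o_o& m^u_o*\bar m^s_u\\ m^o_s&\bar m^s_s+m^u_s*\bar m^s_u\end{pmatrix},
\]
where $*$ is the sum of the composites over all ways of cutting the string in two. The ends of the one-dimensional moduli spaces are those enumerated in \cite[\S26.1]{KM} and, for cubes of neck lengths, in \cite{Blo}. Faces of the first two kinds contribute $\check m\circ\partial_{\mathrm{bar}}$, where $\partial_{\mathrm{bar}}$ is the bar differential on strings. Faces of the third kind and broken trajectories contribute $\check m*\check m$. Hence $\check m\circ\partial_{\mathrm{bar}}=\check m*\check m$, that is, $\check C$ is an $A_\infty$-module over $\A'$. It is unital on homology, as identity morphisms act by continuation maps.

Define $C(Y_v)$ to be the bar construction $\A(-,v)\otimes^{\mathbf L}_{\A'}\check C$. This is a strict module quasi-isomorphic to $\check C$, and it inherits a strict action of $\Gamma$. Two sets of choices are parts of a single choice for the category with twice as many objects, and the choices for a system extend to any larger system. The inclusions of bar constructions give the last assertions.
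\end{proof}

\begin{remark}\label{rem}
Two equivariantly diffeomorphic cobordisms (relative to the boundary) act by equivariantly homotopic maps, since we may adjoin an invariant one-cell joining them. The homotopy commutes with any piece over whose region everything is a product. Also, the construction is graded if only torsion spin$^c$ structures have critical points and each weight in use is supported on a single value of $c_1^2$.
\end{remark}

\textbf{Blowing up.} Let $q$ be a fixed point of $\tau$. Choose a $\tau$-linear chart $\mathbb R^4$ around $(q,\frac12)\in Y\times[0,1]$. Let $S^2$ be the sphere of orthogonal complex structures $J$ on $\mathbb R^4$ that induce the orientation. Blowing up with $J$ or with $-J$ gives the same manifold, so we obtain a piece $\Bl_q$ parametrized by $\mathbb RP^2$. The choice of $J$ orients the exceptional sphere $E_J$.

The involution $\tau$ acts on $S^2$ by a half-turn, and we let $\jmath$ act antipodally. Then $\kappa$ is the reflection in the equator. Divide $S^2$ into two antipodal equatorial points $e,\bar e$, two equatorial arcs $l,\bar l$, and two hemispheres $h,\bar h$. Thus
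\[
\partial l=\partial\bar l=e+\bar e,\qquad \partial h=\partial\bar h=l+\bar l,\qquad s:=h+\bar h=[S^2].
\]
The element $\jmath$ exchanges all three pairs, $\tau$ exchanges only the first two, and $\kappa$ exchanges only the last.

For a cell $c$ of $S^2$ and $k\ge0$, let $\beta_k(c)$ be the corresponding cell of $\Bl_q$, weighted by the indicator function of the condition $\langle c_1,E_J\rangle=2k+1$ for $J\in c$. Put $\beta=\sum_k\beta_k$. The maps $\beta_k$ and $\beta$ are equivariant chain maps from $C_*(S^2)$ to $\A(v,v)$. Note that $\beta(e+\bar e)$ is a single blow-up with weight $1$.

We recall the effect of stretching the neck around the exceptional sphere (\cite[\S5]{KMOS}, \cite[\S39.3]{KM}). Give the blown-up ball $N_J$ positive scalar curvature and a cylindrical end. Fix a small regular perturbation on $S^3$, with boundary-unstable critical points $\mathfrak a_{-1},\mathfrak a_{-2},\dots$. All solutions on $N_J$ are reducible. Those asymptotic to $\mathfrak a_{-i}$ form the projectivized kernel of a Dirac operator of index $i-k(k+1)/2$. So the moduli space parametrized by $J\in c$ has dimension
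\begin{equation}\label{dim}
2i-2-k(k+1)+\dim c.
\end{equation}
In the limit, the map of the family is $\sum_i n_i\check m_i$. Here $n_i$ counts this moduli space when its dimension is zero, and $\check m_i$ counts solutions on the rest of the cobordism that are asymptotic to $\mathfrak a_{-i}$ on the new end. For a punctured cylinder, $\check m_i$ induces $U^{i-1}$.

\begin{lemma}\label{blowup}
On $\HMto(Y)$, both $\beta_k(e)$ and $\beta_k(\bar e)$ induce $U^{k(k+1)/2}$, and $\beta_1(s)$ induces the identity.
\end{lemma}

\begin{proof}
The first claim is the blow-up formula of \cite{KM}. The second is a case of the blow-up formula in families (compare \cite{Liu}), which we check directly. By (\ref{dim}), only $i=1$ contributes to $\beta_1(s)$. The Dirac operators then have index zero, and $n_1$ is the number of $J$ for which there is a kernel. This is the first Chern number of the index bundle, modulo $2$.

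By excision we may compute it on the closed family obtained by blowing up $S^4\times S^2$ along $\{\mathrm{pt}\}\times S^2$. The normal bundle $\xi=(\mathbb R^4,J)$ has degree $\pm2$. Let $\eta$ be dual to the exceptional divisor $\mathbb P(\xi)$. Then $\eta^3=\pm2$, and $\eta\,p_1=\eta^3$ because $\mathbb P(\xi)$ has signature zero. The spin$^c$ structure is pulled back from $S^4$ away from the divisor, so $c_1=\pm3\eta$. The Chern number is therefore
\[
(c_1^3-c_1p_1)/48=\pm(27-3)\cdot2/48=\pm1.\qedhere
\]
\end{proof}

\textbf{The equivariant group.} The Borel complex of $C(Y)$ is $C(Y)[[Q,T]]$, with differential
\[
\partial_\Gamma=\partial+Q(1+\jmath)+T(1+\tau).
\]
Put $\theta=Q\jmath+T\tau$, so that $\theta^2=u^2$. Using blow-ups at the basepoint $p$, define
\[
\U=\beta_1(e)+\beta_1(l)\,\theta+\beta_1(h)\,u^2 .
\]
The commutators of $\partial_\Gamma$ with the three summands are
\[
\beta_1(e+\bar e)\theta,\qquad \beta_1(e+\bar e)\theta+\beta_1(l+\bar l)u^2,\qquad \beta_1(l+\bar l)u^2+Qu^2\beta_1(s)\jmath.
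\]
Hence
\begin{equation}\label{dU}
\partial_\Gamma\,\U+\U\,\partial_\Gamma=Qu^2\,\beta_1(s)\,\jmath.
\end{equation}
By Lemma \ref{blowup}, $\beta_1(s)\jmath$ is a quasi-isomorphism of the Borel complex. So $Qu^2$ annihilates its homology. Modulo $Qu^2$, the operator $\U$ is a chain map lifting $U$. We define
\[
\Ctil(Y)=\mathrm{Cone}\bigl(\U\text{ on }C(Y)[[Q,T]]/(Qu^2)\bigr),\qquad \HMtil_\Gamma(Y;M)=H\bigl(\Ctil(Y)\otimes_\Sr M\bigr).
\]

Let $\mx=(Q,T)$. Modulo $\mx$, the complex $\Ctil(Y)$ is the cone of $U$. Its homology is then Bloom's group $\HMtil(Y)$, which is finite dimensional. The homological perturbation lemma converges $\mx$-adically. It gives an $\Sr$-linear homotopy equivalence from $\Ctil(Y)$ to a \textit{minimal model} $\HMtil(Y)\otimes\Sr$, whose differential vanishes modulo $\mx$.

An equivariant quasi-isomorphism that commutes with $\beta_1$ induces an isomorphism of minimal models, by Nakayama's lemma. By Proposition \ref{strict}, the homotopy type of $\Ctil(Y)$ is therefore an invariant of $(Y,\tau,p)$.

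\begin{lemma}
For $M=\Sr/(T,Q^2)$, the group $\HMtil_\Gamma(Y;M)$ is isomorphic to Lin's $\HMItil(Y)$.
\end{lemma}

\begin{proof}
Our complex is the total complex of a square with vertical maps $\beta_1(e)$, horizontal maps $1+\jmath$ and diagonal $\beta_1(l)\jmath$. In the model $\check C$, the map $\jmath$ is conjugation followed by continuation.

Stretch the neck around $N_J$. As $J$ runs over $l$, let the perturbation on $S^3$ follow the path of regular perturbations used in \cite[\S1]{Lin1}, which joins a perturbation to its conjugate. For each $J$, the moduli space on $N_J$ asymptotic to $\mathfrak a_{-2}$ is one point. The others are empty or have dimension at least two. So in the limit $\beta_1(e)$ becomes Lin's $U$-map, and $\beta_1(l)$ becomes his homotopy between that map and its conjugate. The limiting square is the one that defines $\HMItil$, and the stretching families give a homotopy equivalence between the two squares.
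\end{proof}

\section{The cube of resolutions}\label{cube}

Let $B\subset S^3$ be a ball that misses $p$, and let $\mathfrak t$ be a tangle diagram in $B$ with $n$ crossings. A \textit{background} is a system whose objects are tangles outside $B$ that close up $\mathfrak t$. Its pieces are $\Bl_p$ and branched double covers of surfaces in $(S^3\setminus B)\times[0,1]$ that are products near $p$ and near $\partial B$. Let $\B$ be the differential category generated by these covers and by $\beta_1(C_*(S^2))$ at $p$. We suppress the object of $\B$ from the notation.

For $v\in\{\infty,0,1\}^n$, keep or resolve each crossing according to $v$. Let $Y_v$ be the branched double cover of the resulting link, with reversed orientation. A ball around the $i$th crossing lifts to a solid torus, and the three fillings form a surgery triple \cite{OS,Blo}. This gives equivariant two-handles $f_i$, from state $\infty$ to state $0$, and $d_i$, from state $0$ to state $1$. Pieces at different crossings commute, so
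\[
A=C(Y_{\infty,\dots,\infty})\qquad\text{and}\qquad X=\Bigl(\bigoplus_{v\in\{0,1\}^n}C(Y_v),\ \partial+\sum_id_i\Bigr)
\]
are $\B$-modules with actions of $\Gamma$.

\begin{thm}\label{compare}
Suppose that any two distinct components of $\mathfrak t$ cross an even number of times. Then $A$ and $X$ are joined by a zigzag of $\Gamma$-equivariant quasi-isomorphisms of $\B$-modules.
\end{thm}

Partition the crossings into \textit{blocks}. A block is either one self-crossing of a component, or two crossings between the same two distinct components. Number the crossings so that the members of a pair are consecutive. Choose a point $q_i$ on one of the two strands at each crossing, using the same component for both members of a pair. Write $\beta^i$ for $\beta$ at $q_i$.

We replace all $\B$-modules by their bar resolutions. This is functorial and equivariant. After this replacement, composition with a quasi-isomorphism is a quasi-isomorphism on complexes of $\B$-linear maps.

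\medskip
\textbf{One crossing.}

\begin{lemma}\label{blowdown}
There is an equivariant piece $g_i$, from state $\infty$ to state $1$, such that $d_if_i$ is equivariantly diffeomorphic to $g_i\circ\Bl_{q_i}(e)$.
\end{lemma}

\begin{proof}
This is the double cover of a decomposition in \cite[\S7]{KM2}. The cocore of $f_i$ and the core of $d_i$ form an invariant sphere $E$ of square $-1$, on which $\tau$ acts by a reflection. An invariant neighborhood of $E$ is therefore $\mathcal O(-1)$ with complex conjugation. Let $g_i$ be the result of blowing $E$ down.

The center of the blow-up lies on the fixed surface of $g_i$. The complex structure there lies on the equator of $S^2$, since $\tau$ is antilinear. The fixed surface of $d_if_i$ consists of two strips joined by bands, so it is connected, and blowing down only replaces a M\"obius band by a disk. Hence an equivariant isotopy moves the center to the incoming collar over $q_i$, and moves the complex structure to $e$.
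\end{proof}

We impose this identification in the system. As a rule for rewriting $d_if_i$ it has no overlaps, so the morphism spaces remain as described in Section \ref{floer}. In $\A$ it reads $d_if_i=g_i\beta^i(e+\bar e)$. Thus
\[
\phi_i=f_i+g_i\beta^i(l)\qquad\text{and}\qquad\bar\phi_i=f_i+g_i\beta^i(\bar l)
\]
are chain maps from state $\infty$ to the cone of $d_i$. So is $g_i$. The maps $\phi_i,\bar\phi_i$ are fixed by $\kappa$ and exchanged by $\tau$. We also put
\[
\sigma_i=\beta^i(s),\qquad \varepsilon_i=\beta^i(\bar e).
\]
The cycle $\sigma_i$ is $\Gamma$-invariant, and $\varepsilon_i$ is $\kappa$-invariant. By Lemma \ref{blowup}, $\varepsilon_i$ induces $1+U+U^3+\cdots$, so it is a quasi-isomorphism.

\begin{lemma}\label{triangle}
The composite $\phi=\phi_n\cdots\phi_1:A\to X$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By filtering, it suffices to treat $\phi_i$ with every other crossing in a fixed state. We drop the index. The proof of the exact triangle \cite[\S5]{KMOS} shows that $(\check m(f),\check H)$ is a quasi-isomorphism from $\check C(Y_\infty)$ to the cone of $\check m(d)$. Here $\check H$ is defined by a line of metrics on $df$, which runs from the metric broken along $Y_0$ to the metric broken around $E$. The first half of this line is the family of the string $(d,f)$. So it is enough to show that the map $H'$ of the second half differs from that of $g\beta(l)$ by a commutator with the differential.

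Consider the family over $l\times[0,\infty]$ whose second coordinate is the length of the neck around $E_J$. Weight it by the condition $\langle c_1,E_J\rangle>0$. The side $l\times\{0\}$ gives $g\beta(l)$. The two sides $\partial l\times[0,\infty]$ are the same family with complementary weights, so together they give $H'$. The side $l\times\{\infty\}$ gives zero, since (\ref{dim}) is odd.
\end{proof}

\textbf{One block.} Let $\mathcal H$ be a complex of $\B$-linear maps. For $\kappa$-invariant cycles $y,y'\in\mathcal H$, write $y\sim y'$ if they are homologous in $\mathcal H[[a]]$, with differential $\partial y+(y+{}^\kappa y)a$. This relation is preserved by composition with $\kappa$-invariant chain maps. Precomposition with $\varepsilon_i$ is a quasi-isomorphism of $\mathcal H[[a]]$, by the $a$-adic filtration. So $y\varepsilon_i\sim0$ implies $y\sim0$.

\begin{lemma}\label{block}
Consider maps from $A$ to the cube of one block, with all other crossings in state $\infty$. For a self-crossing $i$ we have $g_i\sigma_i\sim0$. For a pair $\{i,i+1\}$ we have
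\[
\phi_{i+1}\,g_i\sigma_i+g_{i+1}\sigma_{i+1}\,\bar\phi_i\sim0 .
\]
\end{lemma}

\begin{proof}
Let $W$ be the cobordism formed by the handles $f_j$ of the block.

\textit{Step 1: a weight on $W$.} The attaching circle of $f_j$ is the preimage of an arc joining the two strands at the crossing. The sum of these arcs over the block has an even number of endpoints on each component of $\mathfrak t$. It is therefore zero in $H_1(B,\mathfrak t;\F)\cong\widetilde H_0(\mathfrak t;\F)$. Taking preimages, the sum of the attaching circles bounds mod $2$ in the double cover of $B$. Adding the cores gives a mod $2$ cycle $Z$ that meets each cocore once. It lies in the part $W^\circ$ of $W$ over $B$. Fix a spin$^c$ structure $\spin_0$ on $W^\circ$, and put
\[
\nu(\spin)=\langle\spin|_{W^\circ}-\spin_0,Z\rangle\in\F
\]
for a spin$^c$ structure $\spin$ on any cobordism containing $W^\circ$.

The weight $\nu$ is $\kappa$-invariant, because $\kappa$ fixes every spin$^c$ structure on $W$. To see this, note that $W$ is the double cover of $S^3\times[0,1]$ along a surface with no closed components. The transfer shows that $\tau^*=-1$ on $H^2(W;\mathbb Z)$, so $\kappa$ acts on $\mathrm{Spin}^c(W)$ by a translation. It thus suffices to find one fixed point. Cap off the surface to a closed connected surface in $S^4$. Its double cover $\hat W$ has $H_1(\hat W;\F)=0$ by the Smith sequence. Hence spin$^c$ structures on $\hat W$ are determined by $c_1$. They are fixed by $\kappa$, since $\tau^*=-1$ on $H^2(\hat W;\mathbb Z)$ too. Any of them restricts to a fixed point on $W$.

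\textit{Step 2: a homotopy.} Let $\chi=\phi_i$ for a self-crossing, and $\chi=\phi_{i+1}\bar\phi_i$ for a pair. Each term of $\chi$ is a cell parametrized by a product of at most two arcs $l$ or $\bar l$. Define $\chi^\nu$ by multiplying the weight of each term by $\nu$, evaluated on the fiber where all the parameters equal $e$. This map is $\kappa$-invariant. It is $\B$-linear, since $\nu$ depends only on the restriction to $W^\circ$.

We compute $\partial\chi^\nu$. In the direction of the $j$th crossing there are three contributions: the face at $e$, the face at $\bar e$, and the term
\[
d_jf_j=g_j\beta^j(e)+g_j\beta^j(\bar e).
\]
The face at $e$ cancels the first summand, as both carry the weight $\nu$. Transport along the arc from $e$ to $\bar e$ reverses the orientation of the exceptional sphere. So it changes a spin$^c$ structure on $d_jf_j$ by an odd multiple of the class dual to $E$. Since $E\cdot Z=1$, it changes $\nu$ by $1$. The face at $\bar e$ therefore carries the weight $\nu+1$, and its sum with the second summand is $g_j\varepsilon_j$. Hence
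\begin{equation}\label{nu}
\partial\chi^\nu=g_i\varepsilon_i\qquad\text{or}\qquad\partial\chi^\nu=\phi_{i+1}g_i\varepsilon_i+g_{i+1}\bar\phi_i\varepsilon_{i+1},
\end{equation}
in the two cases respectively.

\textit{Step 3: conclusion.} For a self-crossing, (\ref{nu}) gives $g_i\varepsilon_i\sim0$. Hence $g_i\sim0$ and $g_i\sigma_i\sim0$.

For a pair, join $q_i$ to $q_{i+1}$ along their common component, and choose the charts consistently along this path. Include in the system the piece, parametrized by $\mathbb RP^2\times[0,1]$, that blows up a moving point of the path. Its weighted cells $s\times[0,1]$ and $\bar e\times[0,1]$ are $\kappa$-invariant and $\B$-linear. They show that $\sigma_i\sim\sigma_{i+1}$ and $\varepsilon_i\sim\varepsilon_{i+1}$ on $A$.

Put $\Theta=\phi_{i+1}g_i+g_{i+1}\bar\phi_i$. Then (\ref{nu}) gives $\Theta\varepsilon_i\sim0$, so $\Theta\sim0$. The map in the statement is $\sim\Theta\sigma_i\sim0$.
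\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Here it is convenient to use $\kappa$ and $\tau$ as generators of $\Gamma$. Consider formal series $\sum y_{jk}a^jb^k$ whose coefficients are $\B$-linear maps. Multiply them by the rules
\[
ab=ba,\qquad ay={}^\kappa y\,a,\qquad by={}^\tau y\,b.
\]
The formulas $\delta a=\delta b=0$ and
\[
\delta y=\partial y+(y+{}^\kappa y)a+(y+{}^\tau y)b
\]
define a derivation with square zero.

Let $P$ be the free resolution of $\F$ over $\F[\Gamma]$ with generators $z_{jk}$ and differential $\partial z_{jk}=(1+\kappa)z_{j-1,k}+(1+\tau)z_{j,k-1}$. A $\delta$-cycle of maps from $A$ to $X$ is the same thing as an equivariant $\B$-linear chain map $P\otimes A\to X$. The augmentation $P\otimes A\to A$ is a quasi-isomorphism. So it suffices to find a $\delta$-cycle whose constant term is a quasi-isomorphism.

For $\beta$ or $\beta_1$ at any point, the action on the cells of $S^2$ gives
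\begin{equation}\label{cells}
\delta\beta(e)=\beta(e+\bar e)b,\quad \delta\beta(l)=\beta(e+\bar e)+\beta(l+\bar l)b,\quad \delta\beta(h)=\beta(l+\bar l)+\beta(s)a .
\end{equation}
Thus $\Phi_i=\phi_i+g_i\beta^i(h)b$ satisfies $\delta\Phi_i=g_i\sigma_i\,ab$. Put $\Phi=\Phi_n\cdots\Phi_1$. Since $ab\,\phi_j=\bar\phi_j\,ab$, the Leibniz rule gives $\delta\Phi=o\,ab$, where
\[
o\equiv\sum_i\phi_n\cdots\phi_{i+1}\,g_i\sigma_i\,\bar\phi_{i-1}\cdots\bar\phi_1\pmod b .
\]
Group the terms by blocks. The factors belonging to different crossings commute. So the contribution of a block is the map of Lemma \ref{block}, followed by $\kappa$-invariant chain maps. It follows that $o\equiv\delta y\pmod b$ for some series $y$. Write $o+\delta y=o'b$. Then
\[
\delta(\Phi+y\,ab)=o'ab^2,
\]
and $\delta o'=0$ because multiplication by $ab^2$ is injective.

To remove the last error, take a second fixed point $p'$ near $p$, outside $B$ and outside the regions of the background. Let $\beta_1'$ denote $\beta_1$ at $p'$. Its values are $\B$-linear. By (\ref{cells}), the series
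\[
\U'=\beta_1'(e)+\beta_1'(l)b+\beta_1'(h)b^2\qquad\text{satisfies}\qquad\delta\U'=\beta_1'(s)\,ab^2 .
\]
By Lemma \ref{blowup}, $\beta'_1(s)$ is an invariant quasi-isomorphism of $A$. Hence $o'=o''\beta_1'(s)+\delta y'$ for some $\delta$-cycle $o''$ and some $y'$. Then
\[
\Psi=\Phi+y\,ab+y'ab^2+o''\U'
\]
is a $\delta$-cycle.

The constant term of $\Psi$ induces $\phi_*+(o''_{00})_*U$ on homology. Both $\phi$ and $o''_{00}$ are $\B$-linear, so on homology they commute with $U$. As $U$ is locally nilpotent and $\phi_*$ is invertible by Lemma \ref{triangle}, this map is an isomorphism.
\end{proof}

\section{Bar-Natan's complex and functoriality}\label{barnatan}

Diagrams lie in the equator $S^2\subset S^3$, and all surfaces are products near $p$. By Remark \ref{rem}, the double cover of a surface induces a homotopy class of maps on $\Ctil$. This class depends only on the isotopy class of the surface and respects composition. As in \cite{Lin1}, the circles of a crossingless diagram are oriented by the checkerboard coloring, so that planar cobordisms are oriented.

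\begin{lemma}\label{unknot}
For the unknot, the minimal model of $\Ctil(S^3)$ is $\Sr$ with zero differential. Adding a split unknotted sphere to the product cobordism gives the map $0$. Adding a standard oriented handle gives multiplication by $u$.
\end{lemma}

The coefficient of $Q$ in the last statement is Lin's computation \cite[Lemma 3]{Lin1}.

\begin{proof}
Both surfaces are composites of two elementary cobordisms through the two-component unlink. Use metrics of positive scalar curvature on $S^3$ and $S^1\times S^2$. Then only torsion spin$^c$ structures have critical points, and everything is graded, with $Q$ and $T$ of degree $-1$.

The minimal model has rank one. Its differential is a linear form with square zero, so it vanishes. The sphere has degree $+1$, so it acts as $0$. The handle has degree $-1$, so it acts by a linear form in $Q$ and $T$.

The double cover of the handle is $W=(S^3\times[0,1])\,\#\,S^2\times S^2$. The generator of the minimal model projects to the lowest stable critical point $\mathfrak a_0$ of $S^3$. The coefficient of $Q$, respectively $T$, is thus the number of solutions on $W$ from $\mathfrak a_0$ to $\mathfrak a_0$ over a path of data. The path joins given data to their image under $\jmath$, respectively $\tau$. Only reducible solutions contribute to this entry of $\check m$.

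As in \cite[\S27.2]{KM}, use an invariant metric and perturb by a small self-dual form with nonzero harmonic part. Both $\jmath$ and $\tau$ reverse the sign of this part, which lies in a line. So it vanishes at an odd number of points of a generic path. For the spin structure, each such point gives one solution, because the Dirac index is zero. Any other spin$^c$ structure of the same degree has $c_1\ne0$ and $c_1^2=0$. Then $c_1^+\neq0$, and there are no reducible solutions. Both coefficients are therefore $1$.
\end{proof}

Let $O$ be a crossingless diagram with $k$ unmarked circles and double cover $Y_O$. Put
\[
\V(O)=\Sr\otimes_{\F[u]}\bigl(\mathcal V/(x+u)\otimes\mathcal V^{\otimes k}\bigr),
\]
where the first factor in parentheses belongs to the marked circle. The automorphism $x\mapsto x+u$ of the Frobenius algebra identifies this with the convention of the introduction.

A \textit{dot} on a circle is the product cobordism with an oriented tube from that circle to the marked one. The tube follows an arc in the upper hemisphere and ends near $p$. In Bar-Natan's theory we let a dot act as multiplication by $x$.

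\begin{prop}\label{tqft}
There are homotopy equivalences $\Ctil(Y_O)\simeq\V(O)$, with zero differential on the right, under which births, deaths, saddles and dots induce the maps of Bar-Natan's theory.
\end{prop}

\begin{proof}
For $I\subset\{1,\dots,k\}$, define a cobordism $F_I$ from a fixed unknot to $O$. It consists of a planar isotopy to the marked circle, births of the other circles (outermost first), and dots on the circles in $I$. Let $F_I^*$ be its reverse.

Let $G$ be a product, birth, death, saddle or dot from $O$ to $O'$. We evaluate $F_{I'}^*GF_I$. Without its tubes, this surface lies in $S^2\times[0,1]$, and consists of an unknotted marked sheet and some spheres. The spheres bound disjoint balls pushed into the lower hemisphere, and these balls miss the tubes.

If some sphere has no tube, it is split and unknotted, so the map is $0$ by Lemma \ref{unknot}. Otherwise, use one tube on each sphere to absorb that sphere into the marked sheet. What remains is an unknotted sheet with some number $g$ of oriented tubes. Attaching an oriented tube to an unknotted surface gives an unknotted surface \cite{HK}. So the map is $u^g$, again by Lemma \ref{unknot}.

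These are also the values in Bar-Natan's theory. Indeed $\epsilon(1)=0$, $\epsilon(x^m)=u^{m-1}$ for $m\geq1$, and $x$ acts as $u$ on the marked circle.

When $G$ is a product, the matrix of values is that of the Frobenius pairing, which is invertible. So the $F_I$ define a chain map from $\Sr^{2^k}$ to the minimal model of $\Ctil(Y_O)$ that is injective modulo $\mx$. This model has rank $\dim\HMtil(\#^kS^1\times S^2)=2^k$ \cite{Blo}, so the map is an isomorphism. Identify $F_I(1)$ with $\prod_{i\in I}x_i$. The map induced by a general $G$ is determined by the values computed above, so it is Bar-Natan's.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be a diagram of $\bar L$, and let $B$ be the complement of a small ball around $p$. Distinct components of a link cross an even number of times, so Theorem \ref{compare} applies. The unresolved manifold is $-\Sigma(\bar L)=\Sigma(L)$. Applying the construction of $\Ctil$ to the zigzag gives an $\Sr$-linear homotopy equivalence
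\[
\Ctil(\Sigma(L))\simeq\Xtil(D):=\Bigl(\bigoplus_{v\in\{0,1\}^n}\Ctil(Y_v),\ \text{with the edge maps }d_i\Bigr).
\]
Tensor with $M$ and filter by $|v|=\sum v_i$. The filtration is finite. By Proposition \ref{tqft}, the complex $(E^1,d^1)$ is $\CBN(D)\otimes_{\F[u]}M$.
\end{proof}

\textbf{Functoriality.} We follow the strategy of Baldwin, Hedden and Lobb \cite{BHL}, which builds on \cite{Bal}. Call a map between $E^2$-pages \textit{admissible} if it extends to a morphism of spectral sequences, up to a shift of the filtration. The extension is then unique. Admissible maps are closed under linear combinations, composition and inversion of isomorphisms.

Planar isotopies, and births, deaths, saddles and dots away from the crossings, give filtered maps of the complexes $\Xtil$. By Proposition \ref{tqft}, Bar-Natan's maps for them are admissible. The following lemma takes the place of the K\"unneth axiom in \cite{BHL}.

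\begin{lemma}\label{insert}
Let $D'$ be a diagram of an unlink, lying in a disk disjoint from the pointed diagram $D$. Let $H$ be the unreduced Bar-Natan homology of $D'$ over $\Sr$. For every $\zeta\in H$, the map $y\mapsto y\otimes\zeta$ from the $E^2$-page of $D$ to that of $D\sqcup D'$ is admissible.
\end{lemma}

\begin{proof}
All the maps below are $\Sr$-linear maps of complexes, so they can be tensored with $M$. Write $v$ and $w$ for resolutions of $D$ and $D'$. By Proposition \ref{tqft} and the perturbation lemma, we may replace $\Xtil(D\sqcup D')$ by $\CBN(D)\otimes\mathrm{CBN}(D')$, with coefficients in $\Sr$. The differential is $d_D+d_{D'}$ plus terms that raise $|v|+|w|$ by at least two. No term lowers $|v|$ or $|w|$.

By the invariance of Bar-Natan's complex, $H$ is free and lies in a single degree $|w|=m$, and $\mathrm{CBN}(D')$ contracts onto $H$. Apply the perturbation lemma to this contraction. The contracting homotopy lowers $|w|$ by one. Each term of the differential other than $d_{D'}$ either raises $|v|$, or raises $|w|$ by at least two. So the series terminate.

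We obtain a complex $X'$ on $\CBN(D)\otimes H$ and a map $X'\to\Xtil(D\sqcup D')$ that respects the filtrations by $|v|$ and by $|v|+|w|$. For the first filtration this map is an isomorphism on $E^1$. For the second it is the K\"unneth isomorphism on $E^2$. On $X'$ the two filtrations differ by the constant $m$. Hence, from $E^2$ on, the spectral sequence of $D\sqcup D'$ is that of the filtration by $|v|$, whose $E^1$-page is $\bigoplus_v\V(D_v)\otimes H$.

Let $B$ be a small ball around $D'$. Join it to $p$ by an arc in the upper hemisphere, and run the tubes for circles in $B$ along this arc. An isotopy fixing $D$ pulls $B$ and the arc close to $p$. So the cobordisms $F_I$ that create the resolutions $D_v$ can be chosen to avoid both. They then commute with the cobordisms that create the resolutions of $D'$, and act as $F_I(1)\otimes1$.

Apply Theorem \ref{compare} to $D'\subset B$, with a background containing the cube of $D$ and these $F_I$. Let $O$ be a crossingless diagram isotopic to $D'$ in $B$, with $k$ circles, and put $H_O=\Sr\otimes\mathcal V^{\otimes k}$. The theorem identifies the spectral sequence of the filtration by $|v|$ with the spectral sequence of $D\sqcup O$. On $E^1$ the identification is given by isomorphisms
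\[
\psi_v:\V(D_v)\otimes H_O\to\V(D_v)\otimes H.
\]
They commute with the $F_I$, and the elements $F_I(1)$ form a basis of $\V(D_v)$. So $\psi_v=1\otimes\psi$, where $\psi:H_O\to H$ is the isomorphism for the fixed unknot.

Finally, $y\mapsto y\otimes\psi^{-1}(\zeta)$ is an $\Sr$-linear combination of composites of births and dots, so it is admissible. Composing it with $1\otimes\psi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{funct}]
Bar-Natan's cobordism maps depend, up to homotopy, only on the isotopy class of the surface \cite{BN}. It therefore remains to show that the maps of Reidemeister moves away from $p$ are admissible.

Consider a sequence of Reidemeister moves in a disk that turns $r$ parallel arcs into a tangle $\mathfrak t$. Its trace is isotopic to the following cobordism. Create $r$ nested circles next to the arcs, and perform the moves on them, obtaining the closure $D'$ of $\mathfrak t$. Then merge $D'$ with the arcs by $r$ saddles. The first stage induces a map $y\mapsto y\otimes\zeta$, which is admissible by Lemma \ref{insert}. The saddles are admissible too. This covers the first and second Reidemeister moves, and hence their inverses.

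A third move replaces a three-crossing braid $\omega$ by an equal braid $\omega'$. It is isotopic to the insertion of $\omega^{-1}\omega'$ next to $\omega$, followed by the cancellation of $\omega\omega^{-1}$. The insertion is of the type just treated, and the cancellation consists of three inverse second moves.

So every cobordism map is admissible. Since the extension to higher pages is unique, it respects composition and depends only on the isotopy class.
\end{proof}

\end{document}
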